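\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tot}{\prec_{\mathrm{tot}}}
\newcommand{\emb}{\rightsquigarrow}
\newcommand{\boxedthm}[2]{\begin{center}\fbox{\begin{minipage}{0.8\textwidth}
\textbf{Theorem~\ref{#1}:} \emph{#2}\end{minipage}}\end{center}}

\title{Path ordering constraint solving is decidable\\ for every precedence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that satisfiability of conjunctions of equations, disequations and inequalities is decidable for every recursive path order, with lexicographic and multiset statuses and an arbitrary partial precedence. For total precedences this problem is in NP; we give a fixed partial precedence for which it is NEXPTIME-hard.
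\end{abstract}

\section{Introduction}

An ordered inference applies only to those ground instances of its premises in which certain terms are greater than others. To find out whether such an instance exists, one has to solve a conjunction of equations and inequalities between terms, called an ordering constraint. This problem is well understood when the order is built from a \emph{total} precedence on function symbols. Comon \cite{Comon} proved it decidable for the lexicographic path order, and Jouannaud and Okada \cite{JO} for recursive path orders with status. It is NP-complete for these orders \cite{Nie,NRV} and, by the theorem of Korovin and Voronkov \cite{KV}, for Knuth--Bendix orders.

Path orders are, however, defined for partial precedences too, and such precedences occur when a completion procedure builds its order incrementally. In 1991 Jouannaud asked whether decidability survives in this case; the question is Problem~24 of the RTA list of open problems \cite{DJK}. For a total order a negated inequality can be rewritten without negation. For a partial order it cannot, so the question splits in two. If negated inequalities are allowed, the answer is negative, as Endrullis \cite{End} recently deduced from a theorem on the subword order \cite{HSZ}. Constraints without negated inequalities include those attached to critical pairs in ordered completion. For them the question has, to our knowledge, remained open. The known partial result concerns unary symbols and constants with the empty precedence, where the order is the tree embedding studied by Boudet and Comon \cite{BC}.

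We answer this second question positively, for all finite signatures, precedences and statuses, and we allow disequations as well. Hence negated inequalities are the only source of undecidability in the existential theory of a path order. We also show that the problem is provably harder than in the total case: for one fixed multiset path order it does not belong to NP.

Section~\ref{sec:prelim} contains definitions and a plan of the proof. In Section~\ref{sec:skeleton} we extract from an arbitrary solution a set of subterms with bounded branching, its skeleton. In Section~\ref{sec:width} we turn the skeleton into a new solution of bounded width, and in Section~\ref{sec:search} we show that the search for such solutions can be made finite. Section~\ref{sec:main} puts the pieces together and proves the lower bound. Earlier work and remaining questions are the subject of Section~\ref{sec:related}.

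\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite signature with at least one constant. The term $g(t_1,\ldots,t_r)$ has the \emph{head} $g$ and the \emph{arguments} $t_1,\ldots,t_r$. The \emph{size} $|t|$ is the number of symbol occurrences in $t$. A symbol is \emph{branching} if its arity is at least $2$. Every branching symbol has a \emph{status}, lexicographic or multiset; all other symbols count as lexicographic. As usual, terms that differ only by permutations of arguments of multiset symbols are identified. A \emph{precedence} is any strict partial order $\gg$ on $\Sigma$.

\begin{definition}[\cite{Der82,KL}]
The \emph{recursive path order} $\succ$ on ground terms is defined as follows. We have $t=g(t_1,\ldots,t_r)\succ s=f(s_1,\ldots,s_{r'})$ if
\begin{enumerate}
\item[(R1)] $t_i\succeq s$ for some $i$; or
\item[(R2)] $g\gg f$ and $t\succ s_j$ for all $j$; or
\item[(R3)] $g=f$ is lexicographic, $t\succ s_j$ for all $j$, and $(t_1,\ldots,t_r)\succ_{\mathrm{lex}}(s_1,\ldots,s_r)$, that is, $t_i\succ s_i$ at the first position $i$ where the tuples differ; or
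\item[(R4)] $g=f$ is a multiset symbol, and the multiset $\{s_1,\ldots,s_r\}$ results from $\{t_1,\ldots,t_r\}$ by replacing one or more elements, each by zero or more smaller terms.
\end{enumerate}
\end{definition}

If all branching symbols have the same status, we obtain the \emph{lexicographic} and the \emph{multiset path order}, respectively. We use the following standard facts without comment (see \cite{Der87}). The relation $\succ$ is a decidable strict partial order. A term is greater than its proper subterms, and increasing an argument increases the term. The order grows with the precedence, and is total if the precedence is total. Observe that under (R4) every $s_j$ satisfies $s_j\preceq t_i$ for some $i$.

A \emph{constraint} is a conjunction of formulas $s\succ t$, $s=t$ and $s\neq t$, where $s,t$ may contain variables. A \emph{solution} is an assignment of ground terms to the variables that makes the constraint true. An existential sentence is \emph{order-positive} if its quantifier-free part is built from such formulas by $\wedge$ and $\vee$. We shall prove two theorems.

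\boxedthm{thm:main}{There is an algorithm which, given a signature, statuses, a precedence and an order-positive existential sentence, decides whether the sentence is true for the recursive path order.}

\boxedthm{thm:hard}{For a certain fixed multiset path order, satisfiability of constraints is NEXPTIME-hard.}

The problem does not reduce to trying the total extensions of the precedence.

\begin{example}
Let $\Sigma$ consist of a constant and unary symbols $a,b$, and consider
\[
x\prec y\ \wedge\ y\prec z\ \wedge\ z\prec a(b(x))\ \wedge\ z\prec b(a(x)).
\]
If $a\gg b$, then $y=b(x)$, $z=b(b(x))$ gives a solution, and the case $b\gg a$ is symmetric. For the empty precedence, $s\prec t$ implies $|s|<|t|$, so there is no solution.
\end{example}

The proof of Theorem~\ref{thm:main} rests on the following measure.

\begin{definition}
A finite set $X$ of ground terms is \emph{thin} if every subterm of an element of $X$ has at most one argument outside $X$. A solution has \emph{width at most $w$} if its values belong to a thin set with at most $w$ elements.
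\end{definition}

A solution of width $w$ may be arbitrarily large, but it can be assembled in $w$ registers. We first show that every satisfiable constraint has a solution whose width is bounded by a computable function. For this we replace most branching subterms of a given solution by long periodic lists over a small stock of terms. We then use Kruskal's theorem to show that a shortest computation assembling such a solution lies in a finite, computable tree.

A constraint is \emph{flat} if its conjuncts have the forms $x=g(y_1,\ldots,y_r)$, $x\succ y$ and $x\neq y$, with $x,y,y_i$ variables.

\begin{lemma}\label{lem:flat}
From an order-positive existential sentence one can compute finitely many flat constraints such that the sentence is true if and only if one of them has a solution.
\end{lemma}
\begin{proof}
Pass to disjunctive normal form, name each nonvariable subterm by a new variable, and remove equations between variables by substitution.
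\end{proof}

The next lemma will be used twice to carry an inequality over to modified terms.

\begin{lemma}\label{lem:transfer}
Let $f(s_1,\ldots,s_{r'})\prec g(t_1,\ldots,t_r)$ hold by one of (R2)--(R4). Let $u=f(u_1,\ldots,u_{r'})$ and $v=g(v_1,\ldots,v_r)$ be such that, for all $i,j$,
\[
u_j\prec v,\qquad s_j\prec t_i\ \Rightarrow\ u_j\prec v_i,\qquad s_j=t_i\ \Rightarrow\ u_j\preceq v_i .
\]
Then $u\prec v$.
\end{lemma}
\begin{proof}
The same rule applies. For (R2) this is immediate. For (R3) there is an $i$ such that $u_i\prec v_i$ and $u_j\preceq v_j$ for all $j<i$. For (R4), each replacement carries over, and an unreplaced element $t_i=s_j$ gives either an unreplaced element $v_i=u_j$ or one more replacement.
\end{proof}

\section{Skeletons}\label{sec:skeleton}

Write $s\lhd t$ if $s\prec t$ and no argument $t_i$ of $t$ satisfies $s\preceq t_i$. In this case $s\prec t$ holds by one of (R2)--(R4), so the head of $t$ is equal to or greater than the head of $s$.

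A \emph{joiner} is an operation $J(x,y)=f(c_1,\ldots,c_{r-2},x,y)$, where $f$ is a branching symbol of arity $r$ and the $c_i$ are constants. A ground term $t=g(t_1,t_2,\ldots)$ \emph{absorbs} $J$ if $c_i\prec t$ for all $i$ and either
\begin{itemize}
\item $g\gg f$, or
\item $g=f$ is lexicographic and $(t_1,\ldots,t_{r-2})\succ_{\mathrm{lex}}(c_1,\ldots,c_{r-2})$.
\end{itemize}
A term is \emph{wide} if it absorbs some joiner, and \emph{narrow} otherwise.

\begin{lemma}\label{lem:join}
\leavevmode
\begin{enumerate}
\item[(a)] If $t$ absorbs $J$ and $u,v\prec t$, then $J(u,v)\prec t$.
\item[(b)] If $s\lhd t$ and $s$ absorbs $J$, then $t$ absorbs $J$.
\item[(c)] If $s\lhd t$, the head of $s$ is branching and $t$ is narrow, then $s$ and $t$ have the same head.
\item[(d)] A narrow term with a lexicographic branching head has the form $J(t',t'')$ for a joiner $J$.
\item[(e)] If $J$ has a lexicographic head and $J(s',s'')\lhd t$, then either $t$ absorbs $J$, or $t=J(t',t'')$ with $s'\preceq t'$.
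\item[(f)] Two terms with the same multiset head are both wide or both narrow.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (R2) and (R3). In (b) and (e), the constants of $J$ are smaller than $t$. If the head of $t$ is greater than that of $J$, then $t$ absorbs $J$. Otherwise the given inequality holds by (R3), and both claims follow by comparing the initial arguments.

In (c), if the head of $t$ were greater than the head $f$ of $s$, then $t$ would absorb $f(c,\ldots,c,x,y)$ for any constant $c$ occurring in $s$. In (d), suppose that $t_i$ is the first nonconstant argument and $i\le r-2$. Let $c$ be a constant occurring in $t_i$. Then the term absorbs $f(t_1,\ldots,t_{i-1},c,\ldots,c,x,y)$, a contradiction. Finally, a term with a multiset head is wide exactly when this head is greater than some branching symbol, which gives (f).
\end{proof}

Until the end of Section~\ref{sec:width} we fix a flat constraint $C$ with $n$ variables and a solution $\theta$. The values of $\theta$ and the constants of $\Sigma$ are called \emph{pinned}. The pinned terms and their arguments are called \emph{named}, and $N$ is the set of named terms. Let $k$ be the maximum of $2$ and all arities. Then
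\[
|N|\le\nu, \qquad\text{where } \nu=(k+1)(n+|\Sigma|).
\]
A \emph{node} is a subterm of a pinned term; nodes are terms, not occurrences. The \emph{type} of a node $s$ is
\[
\tau(s)=\{q\in N\mid s\prec q\}.
\]
Thus $s\preceq t$ implies $\tau(s)\supseteq\tau(t)$.

\begin{definition}
Let $s$ be a node that is not pinned.
\begin{enumerate}
\item If $s$ is wide, it is a \emph{store}. We choose a joiner $J_s$ absorbed by $s$.
\item Let $s=J(s',s'')$ be narrow with a lexicographic head, and let $s'\notin N$. Then $s$ is a \emph{store} if $\tau(s')=\tau(s)$, and a \emph{list} otherwise. In both cases we put $J_s=J$.
\item If $s$ is narrow, has a multiset head and $s\notin N$, it is a \emph{fork}.
\end{enumerate}
\end{definition}

For $U\subseteq N$ and a node $t$, let $\lambda_U(t)$ be the greatest length $\ell\ge0$ of a sequence $s_1,\ldots,s_\ell$ of forks of type $U$ such that $s_\ell\preceq t$ and each $s_j$ with $j<\ell$ is less than or equal to an argument of $s_{j+1}$. The function $\lambda_U$ is weakly increasing with respect to $\preceq$, and $\lambda_U(t)\geq 1$ implies $\tau(t)\subseteq U$. The \emph{level} of $t$ is $\lambda_{\tau(t)}(t)$.

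\begin{lemma}\label{lem:level}
Let $t$ be a narrow node, and let $\mu$ be the maximum of $\lambda_U$ over the arguments of $t$, or $0$ if there are none. If $t$ does not have a multiset head, then $\lambda_U(t)=\mu$. If it does, then $\lambda_U(t)\le\mu+1$, with equality when $t$ is a fork of type $U$.
\end{lemma}
\begin{proof}
Suppose that $\ell=\lambda_U(t)>\mu$, and let $s_1,\ldots,s_\ell$ witness this. Then $s_\ell=t$ or $s_\ell\lhd t$. By Lemma~\ref{lem:join}(c), $t$ has the multiset head of $s_\ell$. Hence every argument of $s_\ell$ is less than or equal to an argument of $t$, and so $\ell-1\le\mu$. If $t$ is a fork of type $U$, it can be appended to a sequence witnessing $\mu$.
\end{proof}

We now divide the forks into \emph{kept} and \emph{cut} ones, and define the skeleton at the same time.

\begin{definition}\label{def:skeleton}
Stores, lists and cut forks are \emph{flexible}; all other nodes are \emph{rigid}. The \emph{children} of a rigid node are its arguments. The only child of a list is its last argument. Stores and cut forks have no children. The \emph{skeleton} is the least set that contains $N$ and is closed under taking children. A fork of type $U$ is kept if its level belongs to
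\[
K_U=\{\lambda_U(t)\mid t\text{ is a rigid skeleton node with a multiset head, and } t\in N\text{ or }\tau(t)\subsetneq U\},
\]
and is cut otherwise.
\end{definition}

This is a recursion on $|U|$. Indeed, named nodes are not forks, so we know from the start which of them are rigid. Whether a node $t$ is rigid and whether it lies in the skeleton depends only on the forks having $t$ as a subterm, and their types are subsets of $\tau(t)$.

Pinned nodes are rigid, and every wide rigid node is pinned. A narrow node with a nonbranching head is rigid. The purpose of $K_U$ is the following property.

\begin{lemma}\label{lem:gap}
If there is a cut fork of type $U$ and level $\ell$, then no rigid skeleton node $t$ with a multiset head has $\lambda_U(t)=\ell$.
\end{lemma}
\begin{proof}
Suppose that $t$ is such a node. As $\ell\ge1$, we have $\tau(t)\subseteq U$. If $t\in N$ or $\tau(t)\neq U$, then $\ell\in K_U$ by definition. Otherwise $t$ is a kept fork of type $U$ and level $\ell$, and again $\ell\in K_U$. But the level of a cut fork of type $U$ is not in $K_U$.
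\end{proof}

A \emph{branch} is a sequence that starts with a named node and continues with unnamed nodes, each a child of the preceding one. Define
\[
d_0=0,\qquad d_{i+1}=d_i+\nu k^{d_i+1},\qquad b=\nu k^{d_{\nu+1}+1}.
\]

\begin{lemma}\label{lem:count}
The skeleton is a union of at most $b$ branches. At most $b$ of its nodes are named nodes or kept forks, and at most $b$ are stores or cut forks.
\end{lemma}
\begin{proof}
Every skeleton node lies on a branch. An unnamed node other than a kept fork has at most one unnamed child. So a branch can split only at its first node and at kept forks, each time in at most $k$ ways. Types grow weakly along a branch.

We show by induction on $i$ that a branch contains at most $d_i$ kept forks whose type has fewer than $i$ elements. Assume this for $i$. Then the named nodes and all such forks of the skeleton together number at most
\[
\nu(1+k+\cdots+k^{d_i})\le\nu k^{d_i+1}.
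\]
Hence $|K_U|\le\nu k^{d_i+1}$ whenever $|U|=i$. A branch meets at most one type $U$ of size $i$. By Lemma~\ref{lem:level} its forks of this type have distinct levels, so at most $|K_U|$ of them are kept. This proves the claim for $i+1$.

The case $i=\nu+1$ bounds by $b$ both the number of named nodes and kept forks and the number of maximal branches. Each store or cut fork of the skeleton ends a maximal branch.
\end{proof}

\section{From skeletons to solutions of bounded width}\label{sec:width}

We construct an injective map $h$ from the skeleton to ground terms which preserves $\prec$ and commutes with the head of every rigid node. Then $h\circ\theta$ is again a solution of $C$.

For each pair $(U,\ell)$ such that the skeleton has a cut fork of type $U$ and level $\ell$, we introduce a new object $\beta$, the \emph{base} of all cut forks of the skeleton with this type and level. We give $\beta$ the type $\tau(\beta)=U$ and the level $\ell$. For a node $t$ we write $\beta\prec t$, and also $\beta\preceq t$, when $\lambda_U(t)\ge\ell$. We choose one cut fork $s_\beta$ with base $\beta$ and a constant $c$ occurring in it, and put $J_\beta(x,y)=f(c,\ldots,c,x,y)$, where $f$ is the head of $s_\beta$.

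Skeleton nodes and bases are called \emph{items}. Arrange the items in a sequence as follows. Items of the same type stand together, and larger types, by cardinality, come first. Within a type, smaller levels come first. Within a type and level, the base comes first if there is one, and the nodes follow in an order extending $\prec$. The definitions give, for every item $u$:
\begin{enumerate}
\item[(I1)] if $t$ is a node and $u\prec t$, then $\tau(u)\supseteq\tau(t)$; if moreover $t$ is in the skeleton, then $u$ is earlier than $t$;
\item[(I2)] if $q$ is named, then $u\prec q$ if and only if $q\in\tau(u)$.
\end{enumerate}
For a base, (I2) uses that forks are unnamed.

The \emph{content} of a store or base $t$ is the set of items $u$ earlier than $t$ with $\tau(u)\supseteq\tau(t)$. The content of a list $t=J(t',t'')$ is the set of all items $u$ with $\tau(u)\supseteq\tau(t')$. These too are earlier than $t$, since $\tau(t')\supsetneq\tau(t)$. No content is empty: it includes the constants occurring in $t$ for a store, in $t'$ for a list, and in $s_\beta$ for a base $\beta$ (by Lemma~\ref{lem:level}). In all three cases the constants of $J_t$ are earlier than $t$.

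We define $h$ along the sequence of items.
\begin{enumerate}
\item If $t=g(t_1,\ldots,t_r)$ is rigid, then $h(t)=g(h(t_1),\ldots,h(t_r))$. In particular, $h$ fixes constants.
\item Let $t$ be a store, list or base, and let $J=J_t$. Let $E_t=\{e_1,\ldots,e_p\}$ be the set of $\prec$-maximal terms among the images of the content of $t$. Put $z_0=h(t'')$ if $t$ is a list $J(t',t'')$, and $z_0=e_1$ otherwise. Let
\begin{equation}\label{eq:z}
z_{i+1}=J(e_1,J(e_2,\ldots J(e_p,z_i)\ldots)),
\end{equation}
and put $h(t)=z_m$ for a sufficiently large $m\ge1$.
\item Let $t$ be the $i$-th cut fork with base $\beta$ in the sequence, and let $f$ be its head. Then $h(t)=f(h(\beta),\ldots,h(\beta),z_i)$, where $z_i$ is taken from the construction of $h(\beta)$.
\end{enumerate}
We impose three conditions on $m$. For a base, $m$ exceeds the number of its cut forks, so that $z_i$ in clause~3 is a proper subterm of $h(\beta)$. For a list, $m$ is as large as Case~3 of the next proof requires. In all cases
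\begin{equation}\label{eq:size}
|h(t)|>(k+1)\,\sigma\,|h(u)|\quad\text{for all items $u$ earlier than $t$},
\end{equation}
where $\sigma$ is the largest size of a node.

\begin{lemma}\label{lem:mono}
The numbers $m$ can be chosen so that $u\prec t$ implies $h(u)\prec h(t)$, for every item $u$ and every skeleton node $t$.
\end{lemma}
\begin{proof}
We use an outer induction on the position of $t$, carried out together with the construction, and an inner induction on the position of $u$.

\medskip\noindent\textbf{Case 1: $t$ is a store.} By (I1), $u$ is in the content of $t$. So $h(u)\preceq e_i\prec h(t)$ for some $i$.

\medskip\noindent\textbf{Case 2: $t$ is a cut fork.} Let it have base $\beta$, type $U$ and level $\ell$. If $u$ is not later than $\beta$, then $u$ is $\beta$ or belongs to its content, so $h(u)\preceq h(\beta)\prec h(t)$.

Otherwise $u$ is a node of type $U$ and level $\ell$. By Lemma~\ref{lem:level} we have $u\lhd t$, so $u$ is narrow by Lemma~\ref{lem:join}(b). If the head of $u$ is not branching, then it is smaller than the head of $t$ and $u$ is rigid. The inner hypothesis and (R2) give $h(u)\prec h(t)$. If it is branching, then it equals the head of $t$ by Lemma~\ref{lem:join}(c). By Lemma~\ref{lem:gap}, $u$ is not rigid. So $u$ is an earlier cut fork with base $\beta$, and $h(u)$ differs from $h(t)$ only by a smaller last argument.

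\medskip\noindent\textbf{Case 3: $t$ is a list $J(t',t'')$.} Let $I$ be the set of ground terms that are smaller than some $z_m$. We prove $h(u)\in I$ by induction on $u$. This suffices, since there are finitely many items and the $z_m$ increase.

The set $I$ is downward closed. It contains $h(t'')$, the constants of $J$ and the images of the content of $t$. By (R2) it is closed under every symbol smaller than the head of $J$. Moreover,
\begin{equation}\label{eq:closed}
\text{if $v$ is in the content of $t$ and $y\in I$, then }J(h(v),y)\in I,
\end{equation}
because $h(v)\preceq e_i$ and $y\prec z_m$ imply $J(h(v),y)\prec J(e_i,z_m)\preceq z_{m+1}$.

If $u\preceq t'$, then $u$ is in the content. If $u$ is less than or equal to another argument of $t$, the outer hypothesis applies, as that argument is in the skeleton. By Lemma~\ref{lem:level}, this covers all bases $u$. So let $u$ be a node with $u\lhd t$; it is narrow by Lemma~\ref{lem:join}(b). If its head is not branching, then $u$ is rigid with a head smaller than that of $J$, and we use the inner hypothesis.

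Otherwise Lemma~\ref{lem:join}(c)--(e) gives $u=J(u',u'')$ with $u'\preceq t'$, so $\tau(u')\supseteq\tau(t')$. If $u$ is a store, then $\tau(u)=\tau(u')$, so $u$ is in the content of $t$. If $u$ is rigid, then $u'$ is in the content of $t$. If $u$ is a list, then its content is included in that of $t$. In the last two cases $h(u'')\in I$ by the inner hypothesis, and \eqref{eq:closed} gives $h(u)\in I$.

\medskip\noindent\textbf{Case 4: $t$ is rigid.} We first show:
\begin{equation}\label{eq:absorb}
\text{if $u$ is a store, list or base and $t$ absorbs $J_u$, then }h(u)\prec h(t).
\end{equation}
Here $t$ is wide and rigid, hence pinned, so $t\in\tau(u)$. Every item $v$ in the content of $u$ has $\tau(v)\supseteq\tau(u)$, so $v\prec t$ by (I2). The inner hypothesis gives $h(v)\prec h(t)$. It gives the same for the constants of $J_u$ and, if $u$ is a list, for its last argument. By the outer hypothesis, $h$ preserves the inequalities $c\prec t_i$ between constants and arguments of $t$. Thus $h(t)$ absorbs $J_u$, and \eqref{eq:absorb} follows by repeated use of Lemma~\ref{lem:join}(a).

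If $u\preceq t_i$ for an argument $t_i$ of $t$, the outer hypothesis gives $h(u)\preceq h(t_i)\prec h(t)$. Assume that there is no such argument. If $u$ is a node, this means $u\lhd t$. Five possibilities remain.

\begin{enumerate}
\item[(i)] \emph{$u$ is rigid.} Apply Lemma~\ref{lem:transfer}. Its assumptions follow from the two induction hypotheses.

\item[(ii)] \emph{$u$ is a wide store.} Apply Lemma~\ref{lem:join}(b) and \eqref{eq:absorb}.

\item[(iii)] \emph{$u=J(u',u'')$ is a list or a narrow store.} By Lemma~\ref{lem:join}(e) and \eqref{eq:absorb} we may assume that $t=J(t',t'')$ and $u'\preceq t'$. Since $t$ is rigid, $t'$ is named. Since $u'$ is unnamed, $u'\prec t'$, that is, $t'\in\tau(u')$. If $u$ were a store, we would get $t'\in\tau(u)$, contrary to $u\lhd t$. So $u$ is a list, and by (I2) every item in its content is smaller than $t'$. The outer hypothesis gives $e\prec h(t')$ for all $e\in E_u$. By (R3), $y\prec h(t)$ therefore implies $J(e,y)\prec h(t)$. Starting from $h(u'')\prec h(t)$, which holds by the inner hypothesis, we obtain $h(u)\prec h(t)$.

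\item[(iv)] \emph{$u$ is a base $\beta$, of type $U$ and level $\ell$.} Then $\lambda_U(t)\ge\ell$, while $\lambda_U(t_i)<\ell$ for all arguments $t_i$. If $t$ were narrow, then by Lemma~\ref{lem:level} it would have a multiset head and $\lambda_U(t)=\ell$, contrary to Lemma~\ref{lem:gap}. So $t$ is wide, hence pinned, and its arguments are named. By (I2), $U$ contains $t$ but no argument of $t$. The fork $s_\beta$ is unnamed and has type $U$, so $s_\beta\lhd t$. By Lemma~\ref{lem:join}(f) their heads differ, so the head of $t$ is the greater one. Thus $t$ absorbs $J_\beta$, and \eqref{eq:absorb} applies.

\item[(v)] \emph{$u$ is a cut fork, with base $\beta$, type $U$ and level $\ell$.} All arguments of $h(u)$ are less than or equal to $h(\beta)$. We have $\lambda_U(t)\ge\ell$, so $h(\beta)\prec h(t)$ by the inner hypothesis. If the head of $t$ is greater than that of $u$, apply (R2). Otherwise the heads are equal and $t$ is narrow. Lemma~\ref{lem:gap} gives $\lambda_U(t)\ge\ell+1$. By Lemma~\ref{lem:level} we have $\beta\prec t_i$ for some argument $t_i$. The outer hypothesis gives $h(\beta)\prec h(t_i)$, and (R4) applies.\qedhere
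\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:inj}
The map $h$ is injective on the skeleton.
\end{lemma}
\begin{proof}
Define the \emph{source} of a cut fork to be its base, and the source of a store or list to be the node itself. If $t$ is flexible with source $u$, then $|h(u)|\le|h(t)|\le(k+1)|h(u)|$.

Suppose that $s\ne t$ and $h(s)=h(t)$, with $|h(s)|$ least possible. If both nodes were rigid, they would have the same head and, by minimality, the same arguments. So we may assume that $t$ is flexible; let $u$ be its source. Unfolding rigid nodes, write $s=D[s_1,\ldots,s_p]$ for a context $D$ and flexible skeleton nodes $s_i$, where $p\ge0$. Then $h(s)=D[h(s_1),\ldots,h(s_p)]$.

If all $s_i$ have sources earlier than $u$, then \eqref{eq:size} gives $|h(s)|<|h(u)|\le|h(t)|$. If some $s_i$ has a source later than $u$, it gives $|h(s)|>(k+1)|h(u)|\ge|h(t)|$. So some $s_i$ has the source $u$. If $u=t$, then $s_i=t\ne s$, and $h(t)$ is a proper subterm of $h(s)$, which is impossible. If $u$ is a base, then $|h(s_i)|>|h(u)|$, whereas all proper subterms of $h(t)$ have size at most $|h(u)|$. Hence $s=s_i$. But distinct cut forks with the same base have distinct images.
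\end{proof}

\begin{lemma}\label{lem:width}
Every satisfiable flat constraint with $n$ variables has a solution of width at most $w=b(k+3+2b+2^{\nu+1})$. This number is computable from $n$ and $\Sigma$.
\end{lemma}
\begin{proof}
The assignment $h\circ\theta$ satisfies the equations of $C$ because pinned nodes are rigid. It satisfies the inequalities by Lemma~\ref{lem:mono} and the disequations by Lemma~\ref{lem:inj}. Let $X$ consist of
\begin{itemize}
\item the images of the named nodes;
\item the arguments of $h(t)$, for each skeleton node $t$ that is a fork or a named rigid node;
\item the elements of all sets $E_t$.
\end{itemize}
By Lemma~\ref{lem:count}, the first two groups contain at most $b+kb+2b$ terms. The map $h$ sends each branch to a chain, and there are at most $b$ bases, so $|E_t|\le2b$. There are at most $b$ stores and bases in total, and for a list $J(t',t'')$ the set $E_t$ depends only on $\tau(t')$. So there are at most $b+2^\nu$ different sets $E_t$. Hence $|X|\le w$.

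Let $Y$ consist of the images of all items and all terms $J(e_i,\ldots)$ formed in \eqref{eq:z} on the way to these images. Then $Y$ contains $X$ and is closed under taking arguments. All arguments of a term $J(e_i,y)$, except possibly $y$, are in $X$. An unnamed rigid node that is not a fork has at most one unnamed argument. The remaining images have all their arguments in $X$. Thus $X$ is thin.
\end{proof}

\section{Searching for solutions of bounded width}\label{sec:search}

Fix a number $w$. Extend $\gg$ to a total precedence, and let $\tot$ be the resulting path order. It is total and contains $\prec$.

A \emph{configuration} is a partial map $a$ from the \emph{registers} $1,\ldots,w$ to ground terms, together with a subset of its domain, the \emph{closed} registers. A \emph{step} forms one term all of whose arguments are values of $a$, writes it into some registers that are not closed, and closes some of these. A \emph{run} is a sequence of configurations obtained by steps from the empty one. Each configuration has finitely many successors.

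The \emph{$a$-label} of a ground term $s$ consists of its head and, for each register $p$ in the domain of $a$, the truth values of
\[
s=a(p),\qquad s\prec a(p),\qquad s\tot a(p).
\]
For configurations $a,a'$ with the same domain, define $u\emb s$ inductively to hold if
\begin{enumerate}
\item[(E1)] $u\emb s_i$ for some argument $s_i$ of $s$; or
\item[(E2)] the $a$-label of $u$ equals the $a'$-label of $s$, and the terms can be written as $u=f(u_1,\ldots,u_r)$ and $s=f(s_1,\ldots,s_r)$ with $u_i\emb s_i$ for all $i$.
\end{enumerate}
This is the homeomorphic embedding of labelled terms. Write $a\sqsubseteq a'$ if $a$ and $a'$ have the same domain and the same closed registers, and $a(p)\emb a'(p)$ for all $p$ in the domain. A run $a_0,a_1,\ldots$ is \emph{reduced} if there are no $i<j$ with $a_i\sqsubseteq a_j$.

\begin{lemma}\label{lem:finite}
There are finitely many reduced runs, and they can be computed.
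\end{lemma}
\begin{proof}
By Kruskal's theorem \cite{Kru}, every infinite sequence of terms over a finite signature has an infinite subsequence that is ascending under homeomorphic embedding. There are finitely many labels, domains and sets of closed registers. Applying the theorem to one register after another, we see that no infinite run is reduced. So the finitely branching tree of reduced runs is finite by K\"onig's lemma. It can be built because $\sqsubseteq$ is decidable.
\end{proof}

\begin{lemma}\label{lem:run}
If a flat constraint has a solution of width at most $w$, then some reduced run ends in a configuration whose values include all values of some solution.
\end{lemma}
\begin{proof}
Among the thin sets with at most $w$ elements that contain the values of a solution, choose $X=\{x_1,x_2,\ldots\}$ with the least number of distinct subterms. List these subterms as $t_1\tot\cdots\tot t_m$.

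The \emph{spine} of $x_p$ starts with $x_p$ and passes from a term to its argument outside $X$ as long as there is one. Every $t_i$ lies on a spine. For $0\le i\le m$, let $a_i(p)$ be the greatest term of the spine of $x_p$ among $t_1,\ldots,t_i$, if there is any. Let $p$ be closed in $a_i$ if $a_i(p)=x_p$. Then
\begin{equation}\label{eq:live}
\text{if $l>i$, every argument of $t_l$ among $t_1,\ldots,t_i$ is a value of $a_i$.}
\end{equation}
Indeed, such an argument either is some $x_p$ or follows $t_l$ on the spine of some $x_p$, and in both cases it equals $a_i(p)$. So $a_0,\ldots,a_m$ is a run, and $X$ is the set of values of $a_m$.

Suppose that $a_i\sqsubseteq a_j$ for some $i<j$, and let $\emb$ refer to $a=a_i$ and $a'=a_j$. We derive a contradiction by omitting the steps from $i$ to $j$. Call $t_1,\ldots,t_j$ \emph{old} and $t_{j+1},\ldots,t_m$ \emph{new}. Call the new terms and the values of $a'$ \emph{live}. All elements of $X$ are live, and by \eqref{eq:live} so are all arguments of new terms.

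Since $a(p)\emb a'(p)$, the $a$-label of $a(p)$ is the $a'$-label of some subterm of $a'(p)$. This label records equality with register $p$, so that subterm is $a'(p)$ itself. In particular, $a'(p)=a'(q)$ implies $a(p)=a(q)$. We can therefore define a map $\pi$ on live terms by
\[
\pi(a'(p))=a(p),\qquad \pi(g(s_1,\ldots,s_r))=g(\pi(s_1),\ldots,\pi(s_r))\ \text{ for new terms}.
\]
If $x_p$ is old, then $p$ is closed in $a'$, hence in $a$, and $\pi(x_p)=x_p$.

Say that $u$ \emph{represents} $s$ if either $s$ is new and $u=\pi(s)$, or $s$ is old and $u\emb s$. Every live $s$ is represented by $\pi(s)$. Let $<$ be either $\prec$ or $\tot$. We claim that, whenever $u$ represents $s$ and $t$ is live,
\begin{equation}\label{eq:claim}
s<t\ \Rightarrow\ u<\pi(t),\qquad s=t\ \Rightarrow\ u\le\pi(t).
\end{equation}
Assume $s\le t$ and use induction on $|s|+|t|$. If $s$ is old and $u\emb s$ holds by (E1), then $u$ represents an argument of $s$. This argument is smaller than $t$, so $u<\pi(t)$. Otherwise $u$ and $s$ have the same head, the arguments of $u$ represent those of $s$, and, if $s$ is old, the labels agree.

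If $t=a'(p)$, then $s$ is old, and \eqref{eq:claim} can be read off the labels. Let $t$ be new. If $s=t$, then $u=\pi(t)$. If $s\le t'$ for an argument $t'$ of $t$, the induction hypothesis gives $u\le\pi(t')<\pi(t)$. In the remaining case it supplies the assumptions of Lemma~\ref{lem:transfer}. This proves the claim.

So $\pi$ preserves $\prec$ on $X$. It also preserves $\tot$, and is therefore injective on $X$. It preserves every equation $x=g(y_1,\ldots,y_r)$ between elements of $X$: by definition if $x$ is new, and because it fixes $x,y_1,\ldots,y_r$ if $x$ is old. Hence $\pi(X)$ contains the values of a solution.

The set $\{t_1,\ldots,t_i,\pi(t_{j+1}),\ldots,\pi(t_m)\}$ contains $\pi(X)$ and is closed under taking arguments. Each of its elements has at most one argument outside $\pi(X)$, since $X$ is thin and $\pi$ fixes the old elements of $X$. Thus $\pi(X)$ is thin and has fewer than $m$ distinct subterms, contrary to the choice of $X$.
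\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an algorithm which, given a signature, statuses, a precedence and an order-positive existential sentence, decides whether the sentence is true for the recursive path order.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flat} it suffices to decide whether a flat constraint $C$ has a solution. Compute the number $w$ of Lemma~\ref{lem:width}, and list the reduced runs with $w$ registers by Lemma~\ref{lem:finite}. For each run, try all assignments of values of its last configuration to the variables of $C$, and accept if one of them is a solution. By Lemmas~\ref{lem:width} and~\ref{lem:run}, every satisfiable constraint is accepted.
\end{proof}

The word ``order-positive'' cannot be dropped. For two unary symbols, one constant and the empty precedence, the full existential theory is undecidable \cite{HSZ,End}. We next show that the NP bound of the total case cannot be recovered either.

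\begin{theorem}\label{thm:hard}
For a certain fixed multiset path order, satisfiability of constraints is NEXPTIME-hard.
\end{theorem}
\begin{proof}
There are a finite set $T$ of tiles and relations $H,V\subseteq T^2$ for which the following problem is NEXPTIME-hard \cite[Section~6.1]{BGG}. Given tiles $w_0,\ldots,w_{n-1}$, is there a map $F\colon(\mathbb Z/2^n\mathbb Z)^2\to T$ such that $F(i,0)=w_i$ for $i<n$, all pairs $(F(i,j),F(i+1,j))$ are in $H$, and all pairs $(F(i,j),F(i,j+1))$ are in $V$? Let $\mathit{Id}$ be the identity relation on $T$.

\medskip\noindent\textbf{The order.} The signature has a binary multiset symbol $f$ and unary symbols $a_0,a_1,d$, each incomparable with all other symbols. It has five disjoint sets of constants, called \emph{sorts}: the set $T$, a copy $T'=\{t'\mid t\in T\}$, and $\{R_{s,t}\mid(s,t)\in R\}$ for $R=\mathit{Id},H,V$. For every sort $Q$ there are four more constants $l_Q,l'_Q,u_Q,u'_Q$. The precedence is generated by
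\[
R_{s,t}\gg s,\qquad R_{s,t}\gg t',\qquad u_Q,u'_Q\gg c\gg l_Q,l'_Q\quad(c\in Q).
\]
Each sort is an antichain. Hence a constant $c$ satisfies $l_Q,l'_Q\preceq c\preceq u_Q,u'_Q$ exactly when $c\in Q$.

Let the \emph{depth} of a term be the greatest number of nonconstant symbols on a path, and its \emph{$d$-depth} the greatest number of symbols $d$ on a path. Since (R2) applies only to two constants, an induction shows that both quantities are weakly increasing with respect to $\preceq$.

\medskip\noindent\textbf{Arrays.} A \emph{pattern} is a word over $\{0,1,*,-\}$. The arrays of the empty pattern are the constants. If $s,s_0,s_1$ are $\rho$-arrays, then
\[
d(f(a_0(s_0),a_1(s_1))),\qquad d(a_i(s)),\qquad d(s)
\]
are arrays of the patterns $*\rho$, $i\rho$ and $-\rho$, respectively. The constant occurrences of an array are its \emph{entries}. They are addressed by choosing $0$ or $1$ at each $*$. We need two facts.

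\smallskip
(A) \emph{If $l,u$ are $\rho$-arrays and $l\preceq x\preceq u$, then $x$ is a $\rho$-array whose entries lie between the corresponding entries of $l$ and $u$.}

The three terms have the same depth, so (R1) is not applicable. If the depth is positive, they have the same head. Moreover, each argument of $l$ is at most some argument of $x$, and each argument of $x$ is at most some argument of $u$. At a unary head we pass to the arguments. At the head $f$, an argument of $x$ above $a_i(l_i)$ has the same depth as $a_i(l_i)$, and so has the head $a_i$. For the same reason it lies below the argument $a_i(u_i)$ of $u$. The cases $i=0,1$ account for both arguments of $x$, and we continue by induction.

\smallskip
(B) \emph{Let $\rho'$ arise from $\rho$ by changing some stars to digits and some of the original digits to $-$. A $\rho'$-array $s$ and a $\rho$-array $t$ satisfy $s\preceq t$ if and only if every entry of $s$ is at most the corresponding entry of $t$.} Here the new digits supply the missing address bits.

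The ``if'' part follows from monotonicity and the subterm property. For the converse, the equal $d$-depths exclude (R1), so we can remove the leading $d$ from both terms. Now let $x,y,y_0,y_1$ be arrays with patterns of equal length. We cannot have $a_i(x)\preceq y$, since the heads are incomparable and any argument of $y$ has smaller $d$-depth. Hence $a_i(x)\preceq a_j(y)$ implies $i=j$ and $x\preceq y$. It follows that $a_i(x)\preceq f(a_0(y_0),a_1(y_1))$ implies $x\preceq y_i$; applied to both arguments, this also handles an unchanged star. Finally, $x\preceq a_j(y)$ implies $x\preceq y$. Induction on the pattern gives (B).

\medskip\noindent\textbf{The reduction.} A $\rho$-array with all entries equal to a given constant is defined by $O(|\rho|)$ flat equations. Take the four such arrays for $l_Q,l'_Q,u_Q,u'_Q$. By (A) and (B), four strict inequalities then express that $x$ is a $\rho$-array with entries in $Q$.

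Introduce $*^{2n}$-arrays $X,X',Z$ of the sorts $T,T',\mathit{Id}$, and require $X\prec Z$ and $X'\prec Z$. This says that $X'$ is the primed copy of $X$. We read $X$ as a map $F$, the address being the two coordinates in binary.

Let $\rho\in\{0,1,*\}^{2n}$ contain a digit, and let $\rho^-$ result from changing all its digits to $-$. Introduce a $\rho$-array $Y$ and a $\rho^-$-array $X[\rho]$, both of sort $T$, with $X[\rho]\prec Y\prec X$. By (B), this says that $X[\rho]$ consists of the entries of $X$ whose addresses match $\rho$. Define $X'[\rho]$ in the same way.

The successor relation modulo $2^n$ is described by the pairs of patterns
\[
(*^i\,0\,1^{n-1-i},\ *^i\,1\,0^{n-1-i})\quad(0\le i<n),\qquad(1^n,\ 0^n),
\]
where corresponding stars take the same bit. Append $*^n$ to both members of a pair to obtain $(\rho_1,\rho_2)$; then $\rho_1^-=\rho_2^-$. For each pair, require a $\rho_1^-$-array $W$ of sort $H$ with $X[\rho_1]\prec W$ and $X'[\rho_2]\prec W$. By (B), this expresses the horizontal condition. Prefixing $*^n$ instead, and using the sort $V$, expresses the vertical condition. Finally, $F(i,0)=w_i$ is the equation $X[\rho]=d^{2n}(w_i)$, where $\rho$ is the address of $(i,0)$.

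The resulting constraint has $O(n^2)$ symbol occurrences, and it is satisfiable exactly when the tiling exists.
\end{proof}

Since NP differs from NEXPTIME, constraint solving for this order is not in NP. The reduction uses no disequations.

\section{Related work and open problems}\label{sec:related}

Recursive path orders are due to Dershowitz \cite{Der82}, and the lexicographic status to Kamin and L\'evy \cite{KL}. The procedures for total precedences \cite{Comon,JO,Nie,NRV} guess a linear arrangement of the terms in a constraint, as does the procedure of Korovin and Voronkov \cite{KV} for Knuth--Bendix orders. This step is not available for partial precedences. The idea of finding room below a term by iterating a smaller context is present in the work on total path orders, and the terms \eqref{eq:z} build on it. Here they must also dominate several incomparable terms at once.

The closest decidability result is that of Boudet and Comon \cite{BC}, for the positive existential theory of tree embedding. Embedding is a path order when all symbols have arity at most one and the precedence is empty, but not when there is a branching symbol. Halfon, Schnoebelen and Zetzsche \cite{HSZ} proved that the existential theory of the subword order with constants is undecidable. Endrullis \cite{End} drew the consequence for Problem~24 and surveys its history. Undecidability for formulas with quantifier alternation was shown earlier by Treinen \cite{Tre} and by Comon and Treinen \cite{CT}, in the latter case also for total precedences.

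Cutting off a search tree by a well-quasi-order, as in Section~\ref{sec:search}, is a standard method for well-structured transition systems \cite{FS}. Our use of it was suggested by lossy channel systems \cite{AJ}: the part of one register that is not yet dominated by another behaves like the contents of a channel between them.

Two questions are left open. The first is the exact complexity. Our algorithm terminates by Kruskal's theorem, and we do not obtain a primitive recursive bound. The lower bound uses a multiset symbol and so says nothing about lexicographic path orders. The second is to determine for which signatures and precedences the full existential theory, with negated inequalities, is decidable.

\begin{thebibliography}{99}\small
\bibitem{AJ} P.~A. Abdulla and B.~Jonsson. Verifying programs with unreliable channels. \emph{Information and Computation} 127(2):91--101, 1996.
\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
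\bibitem{BC} A.~Boudet and H.~Comon. About the theory of tree embedding. In \emph{TAPSOFT 1993}, LNCS 668, pages 376--390.
\bibitem{Comon} H.~Comon. Solving symbolic ordering constraints. \emph{International Journal of Foundations of Computer Science} 1(4):387--411, 1990.
\bibitem{CT} H.~Comon and R.~Treinen. The first-order theory of lexicographic path orderings is undecidable. \emph{Theoretical Computer Science} 176:67--87, 1997.
\bibitem{Der82} N.~Dershowitz. Orderings for term-rewriting systems. \emph{Theoretical Computer Science} 17(3):279--301, 1982.
\bibitem{Der87} N.~Dershowitz. Termination of rewriting. \emph{Journal of Symbolic Computation} 3:69--116, 1987.
\bibitem{DJK} N.~Dershowitz, J.-P. Jouannaud and J.~W. Klop. Open problems in rewriting. In \emph{RTA 1991}, LNCS 488, pages 445--456.
\bibitem{End} J.~Endrullis. Resolving RTA Open Problem \#24: LPO and RPO constraint satisfiability are undecidable for non-total precedences. arXiv:2612.30337, 2026.
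\bibitem{FS} A.~Finkel and Ph.~Schnoebelen. Well-structured transition systems everywhere! \emph{Theoretical Computer Science} 256:63--92, 2001.
\bibitem{HSZ} S.~Halfon, Ph.~Schnoebelen and G.~Zetzsche. Decidability, complexity, and expressiveness of first-order logic over the subword ordering. In \emph{LICS 2017}. arXiv:1701.07470.
\bibitem{JO} J.-P. Jouannaud and M.~Okada. Satisfiability of systems of ordinal notations with the subterm property is decidable. In \emph{ICALP 1991}, LNCS 510, pages 455--468.
\bibitem{KL} S.~Kamin and J.-J. L\'evy. Two generalizations of the recursive path ordering. Unpublished note, University of Illinois, 1980.
\bibitem{KV} K.~Korovin and A.~Voronkov. Knuth-Bendix constraint solving is NP-complete. arXiv:cs/0207068, 2002.
\bibitem{Kru} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Transactions of the AMS} 95:210--225, 1960.
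\bibitem{NRV} P.~Narendran, M.~Rusinowitch and R.~Verma. RPO constraint solving is in NP. In \emph{CSL 1998}, LNCS 1584.
\bibitem{Nie} R.~Nieuwenhuis. Simple LPO constraint solving methods. \emph{Information Processing Letters} 47:65--69, 1993.
\bibitem{Tre} R.~Treinen. A new method for undecidability proofs of first order theories. \emph{Journal of Symbolic Computation} 14:437--457, 1992.
\end{thebibliography}

\end{document}
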